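\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\newtheorem{fact}[twr]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[twr]{Remark}

\begin{document}

\title[A B\'ezout bound for finite determinacy]{A B\'ezout bound for finite determinacy\\ of Nash functions along their critical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a Nash function of degree at most $d$ near $0\in\rr^n$, with $f(0)=0$, and let $\Sigma$ be the set of its real critical points. We prove the {\L}ojasiewicz gradient inequality for $f$ with exponent $1-1/((d-1)^n+1)$, and the inequality $|\nabla f(x)|\ge C\dist(x,\Sigma)^{(d-1)^n}$. It follows that the jet of $f$ of order $(d-1)^n+1$ along $\Sigma$ is $\C^0$-sufficient. The theorem of Osi\'nska-Ulrych, Skalski and Spodzieja required order $2(2d-1)^{3n+1}$ along the whole zero set. We also show that in our order of sufficiency the base $d-1$ cannot be lowered below $d-5\sqrt{d\log d}$.
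\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the gradient of a function tells us how many of its derivatives determine its topological type. For an algebraic function one wants to read this number off from the degree and the number of variables. Our aim is to show that, for Nash functions with arbitrary singularities, it exceeds the B\'ezout number $(d-1)^n$ by at most one (Theorem \ref{main}), and that the base of this bound is asymptotically optimal (Theorem \ref{lower}). The upper bound rests on two properties of analytic germs. The complex {\L}ojasiewicz gradient exponent does not increase when we pass to a factor (Theorem \ref{monotone}), and this complex exponent controls the distance to the \emph{real} critical set (Theorem \ref{distance}).

For isolated real singularities, the link between sufficiency of jets and gradient estimates is due to N.~H.~Kuiper \cite{Kui}, T.~C.~Kuo \cite{Kuo}, and J.~Bochnak and S.~{\L}ojasiewicz \cite{BL}. For complex singularities see B.~Teissier \cite{Te}. Jets along a closed set, suited to non-isolated singularities, were treated by X.~Xu \cite{Xu}, by P.~Migus, T.~Rodak and S.~Spodzieja \cite{MRS}, and by K.~Bekka and S.~Koike \cite{BeK}. The work closest to ours is that of B.~Osi\'nska-Ulrych, G.~Skalski and S.~Spodzieja \cite{OSS}, who found an explicit order of sufficiency for all Nash functions.

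\subsection{{\L}ojasiewicz gradient inequality}

Let $f$ be a nonzero \emph{Nash function}, that is, an analytic semialgebraic function, on a connected neighbourhood of $0\in\rr^n$, with $f(0)=0$. Its \emph{degree} $\deg_0f$ is the degree of an irreducible polynomial $P\in\rr[x,y]$ such that $P(x,f(x))=0$. Throughout, $d\ge2$ is an integer, and here we assume $\deg_0f\le d$. By \cite{Lo}, there are $C>0$ and $\varrho\in[0,1)$ for which
\begin{equation}\label{L}\tag{\L}
|\nabla f(x)|\ge C|f(x)|^\varrho\quad\text{near }0\in\rr^n.
\end{equation}
We write $\varrho_0(f)$ for the least such $\varrho$.

For a polynomial with an isolated zero, J.~Gwo\'zdziewicz \cite{Gw} obtained
\begin{equation}\label{G}\tag{G}
\varrho_0(f)\le1-\frac1{(d-1)^n+1}.
\end{equation}
H.-D.~Nguyen, T.-S.~Pham and P.-D.~Hoang \cite{NPH} proved \eqref{G} for all polynomials in two variables. For polynomials in $n$ variables, D.~D'Acunto and K.~Kurdyka \cite{DK} gave the bound $1-1/(d(3d-3)^{n-1})$. For Nash functions, the estimate of \cite{OSS} is
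\begin{equation}\label{OSS}\tag{OSS}
\varrho_0(f)\le1-\frac1{2(2d-1)^{3n+1}},
\end{equation}
where the denominator may be replaced by $d(3d-2)^n+1$ if $n\ge 2$ and $\partial P/\partial y$ has no zeros on the graph of $f$. General semialgebraic {\L}ojasiewicz inequalities have larger known exponents, such as the bound $(8d)^{2(n+7)}$ of S.~Basu and A.~Mohammad-Nezhad \cite{BMN}.

We prove \eqref{G} for every Nash function (Corollary \ref{nash}). We also prove that
\begin{equation}\label{crit}
|\nabla f(x)|\ge C\dist(x,\Sigma_f)^{(d-1)^n}\quad\text{near }0\in\rr^n,
\end{equation}
where $\Sigma_f$ is the set of real critical points of $f$ (Corollary \ref{global}); by convention $\dist(x,\emptyset)=1$. Near the origin $\Sigma_f\subset f^{-1}(0)$, and the estimates in \cite{OSS} involve only the distance to the larger set $f^{-1}(0)$. Inequality \eqref{crit} is not a formal consequence of \eqref{G}, see Remark \ref{realfails}. For a polynomial $f$, the estimate of K.~Kurdyka and S.~Spodzieja \cite{KS} for real polynomial mappings gives \eqref{crit} with exponent $(d-1)(6d-9)^{n-1}$.

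\subsection{Sufficiency of jets along the critical set}

Let $Z\subset\rr^n$ be a closed set containing $0$. Two $\C^k$ germs at $0$ have the same \emph{$k$-$Z$-jet} if their derivatives of orders $0,\dots,k$ agree on $Z$ near $0$. They are then called \emph{realizations} of that jet. The jet is \emph{$\C^r$-$Z$-sufficient in $\C^k$} if any two realizations $f_1,f_2$ satisfy $f_2\circ\varphi=f_1$ for some germ of $\C^r$ diffeomorphism $\varphi$ which is the identity on $Z$. For $r=0$ this means a homeomorphism. The jet is \emph{$Z$-$v$-sufficient in $\C^k$} if the germs at $0$ of the pairs $(f_1^{-1}(0)\cup Z,Z)$ and $(f_2^{-1}(0)\cup Z,Z)$ are always homeomorphic. For $Z=\{0\}$ we omit $Z$, and we have the classical criterion.

\begin{twr}[\cite{Kui}, \cite{Kuo}, \cite{BL}]\label{KKBL}
For a $\C^k$ germ $f$ with $f(0)=0$, both $\C^0$-sufficiency and $v$-sufficiency in $\C^k$ of its $k$-jet are equivalent to the existence of $C>0$ such that $|\nabla f(x)|\ge C|x|^{k-1}$ near $0$.
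\end{twr}

An \emph{isotopy near $Z$} is a continuous family $H_t$, $t\in[0,1]$, of homeomorphisms of a neighbourhood of $0$ onto neighbourhoods of $0$, such that $H_0$ is the identity and each $H_t$ is the identity on $Z$. Here is our main result.

\begin{twr}\label{main}
Let $f$ be a nonzero Nash function near $0\in\rr^n$ with $f(0)=0$ and $\deg_0f\le d$. Let $Z$ be a closed set which contains $0$ and the germ of $\Sigma_f$ at $0$. Put
$$
k=(d-1)^n+1,
$$
and let $w$ be the $k$-$Z$-jet of $f$. Then:

\noindent{\rm(a)} The jet $w$ is $\C^0$-$Z$-sufficient and $Z$-$v$-sufficient in $\C^k$.

\noindent{\rm(b)} For any realizations $f_1,f_2$ of $w$ there is an isotopy $H_t$ near $Z$ such that $(f_1+t(f_2-f_1))\circ H_t=f_1$ for $t\in[0,1]$.

\noindent{\rm(c)} For every integer $r\ge1$ and $k_r=(r+1)(d-1)^n+1$, the $k_r$-$Z$-jet of $f$ is $\C^r$-$Z$-sufficient in $\C^{k_r}$.
\end{twr}

The main theorem of \cite{OSS} gives (a) and (b) for $Z=f^{-1}(0)$ and $k=2(2d-1)^{3n+1}$. Theorem \ref{main} reduces both the order of the jet and the set on which it is prescribed. For example, if $0$ is an isolated real critical point, then the ordinary $k$-jet is sufficient, whatever the zero set and the complex critical set may be.

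Let $\kappa(n,d)$ be the least $k$ such that the $k$-$\Sigma_f$-jet of $f$ is $\C^0$-$\Sigma_f$-sufficient in $\C^k$ for all $f$ as in Theorem \ref{main} with $\nabla f(0)=0$. For $e=\lfloor d/2\rfloor$, the well-known polynomial $\sum_{i<n}(x_{i+1}-x_i^e)^2+x_n^{2e}$ (cf. \cite{Gw}, \cite{Ko}) has an isolated zero, but it acquires a curve of zeros when $x_1^{2e^n}$ is subtracted. Hence
\begin{equation}\label{classical}
2\lfloor d/2\rfloor^n\le\kappa(n,d)\le(d-1)^n+1.
\end{equation}
So for fixed $n$ the order $d^n$ is exact, both for $Z=\Sigma_f$ and for $Z=f^{-1}(0)$. The two bases in \eqref{classical} differ by a factor of about $2$. The next theorem shows that the upper one is asymptotically correct.

\begin{twr}\label{lower}
Let $m$ be an integer with $2\le m\le d-2$, let $n\ge3m+8$, and put $\ell=\lfloor\frac{n-2m-3}{m+5}\rfloor$. There is a polynomial $f:(\rr^n,0)\to(\rr,0)$ of degree at most $d$, with an isolated critical point at $0$, whose $k$-jet is not $v$-sufficient in $\C^k$ for any $k\le(d-m)^{\ell m}$. Consequently, for every $d\ge2$,
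\begin{equation}\label{base}
d-5\sqrt{d\log d}\le\liminf_{n\to\infty}\kappa(n,d)^{1/n}\le\limsup_{n\to\infty}\kappa(n,d)^{1/n}\le d-1.
\end{equation}
\end{twr}

\begin{remark}
The upper bound in \eqref{classical} is attained when $n=1$ or $d=2$. We do not determine $\kappa(n,d)$ in general, nor its exact exponential rate for fixed $d\ge3$. Theorem \ref{lower} concerns jets along $\Sigma_f$. For jets along $f^{-1}(0)$ we claim no lower bound beyond $2\lfloor d/2\rfloor^n$.
\end{remark}

\section{{\L}ojasiewicz gradient inequality for analytic factors}

For $z,z'\in\cc^n$ we put $z\cdot z'=\sum z_iz_i'$, and $|z|$ is the Hermitian norm. For a holomorphic function $f$ we put $\nabla f=(\partial f/\partial z_1,\dots,\partial f/\partial z_n)$. If $f:(\cc^n,0)\to(\cc,0)$ is a nonzero germ, $\theta(f)$ denotes the least $\theta\ge0$ such that, for some $C>0$,
\begin{equation}\label{LC}
|\nabla f(z)|\ge C|f(z)|^\theta\quad\text{near }0\in\cc^n.
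\end{equation}
The least exponent exists and is smaller than $1$ (see \cite{LT}), and \eqref{LC} holds for all $\theta\ge\theta(f)$. A real analytic germ is identified with its complexification, so $\varrho_0(f)\le\theta(f)$.

\begin{twr}\label{monotone}
If $f,g$ are nonzero holomorphic germs at $0\in\cc^n$ and $f(0)=0$, then $\theta(f)\le\theta(fg)$.
\end{twr}

\begin{twr}\label{factor}
If in addition $fg$ is a polynomial of degree at most $d$, then
$$
\theta(f)\le1-\frac1{(d-1)^n+1}.
$$
\end{twr}

Both theorems are proved in Section \ref{proofs}. They apply to Nash functions as follows.

\begin{cor}\label{nash}
If $f$ is a nonzero Nash function near $0\in\rr^n$ with $f(0)=0$ and $\deg_0f\le d$, then
$$
\varrho_0(f)\le\theta(f)\le1-\frac1{(d-1)^n+1}.
$$
\end{cor}

\begin{proof}
Write the irreducible polynomial vanishing on the graph as $P(x,y)=F(x)-yP_1(x,y)$. If $F=0$, then $P$ is a constant multiple of $y$ and $f=0$, which is excluded. So $F=f\cdot P_1(x,f)$ is a nonzero polynomial of degree at most $d$, and Theorem \ref{factor} applies.
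\end{proof}

Note that only the degree of $P(x,0)$ was used.

\section{{\L}ojasiewicz inequality at the critical set}

\subsection{Distance to real critical points}

For an isolated complex singularity, the best exponent in $|\nabla f(z)|\ge C|z|^\alpha$ is $\theta(f)/(1-\theta(f))$, see \cite{Te}. An analogous formula holds for a real function with an isolated zero \cite{Gw}. We prove an inequality of this kind with no assumption on the singularity.

\begin{twr}\label{distance}
Let $f:(\rr^n,0)\to(\rr,0)$ be a nonzero analytic germ and let $\theta=\theta(f)$. Then, for some $C>0$,
$$
|\nabla f(x)|\ge C\dist(x,\Sigma_f)^{\theta/(1-\theta)}\quad\text{near }0\in\rr^n.
$$
\end{twr}

\begin{remark}\label{realfails}
One cannot replace $\theta(f)$ by $\varrho_0(f)$. The function $f=x_1^3+x_1x_2^{2m}$ satisfies $|\nabla f|\ge x_1^2+x_2^{2m}\ge|f|^{2/3}$ on $\rr^2$, while $\Sigma_f=\{0\}$ and $|\nabla f(0,x_2)|=x_2^{2m}$.
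\end{remark}

The theorem follows from a quantitative lemma. Its proof compares two estimates of an oscillatory integral with a Gaussian weight. Such integrals, and the deformation of their contours, are standard in analytic microlocal analysis (see \cite{Sj}).

\begin{lem}\label{osc}
Let $a\in\rr^n$, $R,c>0$ and $N>1$. Let $f$ be holomorphic near the ball $\{z\in\cc^n:|z-a|\le2R\}$ and real at its real points, and let $|\nabla f|\ge c|f|^{1-1/N}$ on this ball. If $\nabla f$ has no zero in $K=\{x\in\rr^n:|x-a|\le R\}$, then
$$
|\nabla f(a)|\ge2\Big(\frac c{4N}\Big)^NR^{N-1}.
$$
\end{lem}

\begin{proof}
We may take $a=0$. Put $\xi=\nabla f(0)\in\rr^n\setminus\{0\}$, and suppose that the assertion fails, that is,
\begin{equation}\label{contra}
\Big(\frac{cR}{4N}\Big)^N>\frac{|\xi|R}2.
\end{equation}
Put $b=2|\xi|/R$ and
$$
\Psi(z)=f(z)-\xi\cdot z+ib\,z\cdot z,\qquad I(\lambda)=\int_Ke^{i\lambda\Psi(x)}\,dx,\quad\lambda>0.
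$$

Let $A$ be the Hessian matrix of $f$ at $0$, and let $\alpha_1,\dots,\alpha_n\in\rr$ be its eigenvalues. For $x\in K$ we have $|e^{i\lambda\Psi(x)}|=e^{-\lambda b|x|^2}$ and
$\Psi(x)=f(0)+\frac12x\cdot Ax+ib|x|^2+O(|x|^3)$. Substitute $x=u/\sqrt\lambda$. By dominated convergence, as $\lambda\to\infty$,
\begin{equation}\label{gauss}
\lambda^{n/2}e^{-i\lambda f(0)}I(\lambda)\to\int_{\rr^n}e^{\frac i2u\cdot Au-b|u|^2}du=\prod_{j=1}^n\Big(\frac\pi{b-i\alpha_j/2}\Big)^{1/2}\ne0.
\end{equation}

We now show that $I(\lambda)$ decays exponentially. Let $\Phi_\tau$ be the flow of the unit vector field $i\overline{\nabla f}/|\nabla f|$, which is smooth where $\nabla f\ne0$. Along its trajectories $df/d\tau=i|\nabla f|$. So for $x\in K$ the function $v(\tau)=\im f(\Phi_\tau(x))$ satisfies $v(0)=0$, $v'>0$ and $v'\ge cv^{1-1/N}$. Hence
\begin{equation}\label{growth}
\im f(\Phi_\tau(x))\ge(c\tau/N)^N,\qquad|\Phi_\tau(x)-x|\le\tau.
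\end{equation}
By \eqref{growth} and the gradient inequality, up to time $R/4$ the trajectory stays in the complex ball and away from the zeros of $\nabla f$. Thus $\Phi$ is defined and smooth on $[0,R/4]\times K$.

Choose a smooth function $\chi:K\to[0,R/4]$ equal to $R/4$ for $|x|\le3R/4$ and to $0$ near $\partial K$. Put $T(x)=\Phi_{\chi(x)}(x)$. For $z=T(x)$ we have $|\im z|\le R/4$, so
\begin{align*}
\im\Psi(z)&=\im f(z)-\xi\cdot\im z+b|\re z|^2-b|\im z|^2\\
&\ge\im f(z)+b|\re z|^2-\tfrac38|\xi|R.
\end{align*}
The first two terms in the last line are nonnegative. If $|x|\le3R/4$, the first is at least $|\xi|R/2$, by \eqref{contra} and \eqref{growth}. If $|x|\ge3R/4$, then $|\re z|\ge R/2$, and the second is at least $|\xi|R/2$. Therefore $\im\Psi\circ T\ge|\xi|R/8$ on $K$.

The form $\Omega=e^{i\lambda\Psi}dz_1\wedge\dots\wedge dz_n$ is closed. The homotopy $\Phi_{t\chi(x)}(x)$, $t\in[0,1]$, joins the inclusion of $K$ to $T$ and is stationary near $\partial K$. By Stokes' theorem,
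$$
I(\lambda)=\int_KT^*\Omega=O\big(e^{-\lambda|\xi|R/8}\big),
$$
which contradicts \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
If $\nabla f(0)\ne0$, there is nothing to prove. Otherwise $\theta>0$ and $\dist(x,\Sigma_f)\le|x|$. For $x\notin\Sigma_f$ close to $0$, apply Lemma \ref{osc} with $a=x$, $R=\frac12\dist(x,\Sigma_f)$ and $N=1/(1-\theta)$.
\end{proof}

\subsection{Inequalities on compact sets}

\begin{cor}\label{global}
Let $f$ be a Nash function on an open neighbourhood $U$ of a compact set $X\subset\rr^n$, of degree at most $d$ at each point of $X$. Let $\Sigma_f$ and $V$ be its critical set and its zero set in $U$. Then there is $C>0$ such that, for $x\in X$,
$$
|\nabla f(x)|\ge C\dist(x,\Sigma_f)^{(d-1)^n},\qquad|f(x)|\ge C\dist(x,V)^{(d-1)^n+1}.
$$
\end{cor}

\begin{proof}
By compactness it suffices to work near a point $a\in X$, and we may assume that the germ of $f$ at $a$ is not constant. The first inequality follows from Theorem \ref{distance} and Corollary \ref{nash} applied to $f(a+x)-f(a)$.

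For the second we may assume $f(a)=0$, and we use {\L}ojasiewicz's trajectory argument, as in \cite{KS} and \cite{OSS}. Put $N=(d-1)^n+1$. By Corollary \ref{nash}, the gradient of $|f|^{1/N}$ has norm at least some $c>0$ near $a$, off $V$. So the curve of steepest descent of $|f|^{1/N}$ starting at a point $x$ close to $a$ has length at most $|f(x)|^{1/N}/c$, and it ends on $V$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the Kuiper--Kuo vector field, as in \cite{Xu} and \cite{MRS}. We give the details, since we allow a general $Z$ and any $r\ge0$.

Put $\mu=(d-1)^n\ge1$, $k=(r+1)\mu+1$ and $\delta(x)=\dist(x,Z)$. By \eqref{crit} and the assumption on $Z$, we have $|\nabla f|\ge C\delta^\mu$ near $0$. Let $f_1,f_2$ realize the $k$-$Z$-jet of $f$. Taylor's formula at a nearest point of $Z$ shows that the derivatives of order $j\le k$ of $f_1-f$ and $f_2-f$ are $o(\delta^{k-j})$ as $x\to0$. Put $h=f_2-f_1$ and $F_t=f_1+th$. Since $k-1\ge\mu$, on a small ball about $0$ we have $|\nabla F_t|\ge\frac C2\delta^\mu$ for all $t\in[0,1]$. Define
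$$
W(t,x)=-h(x)\frac{\nabla F_t(x)}{|\nabla F_t(x)|^2}\quad\text{for }x\notin Z,\qquad W(t,x)=0\quad\text{for }x\in Z.
$$

Off $Z$ this field is of class $\C^{k-1}$, and $k-1\ge r+1$. For $j\le r$, the derivatives of order $j$ of $\nabla F_t/|\nabla F_t|^2$ are $O(\delta^{-(j+1)\mu})$. By the Leibniz rule, those of $W$ are $O(\delta^{k-(j+1)\mu})$. This is $O(\delta)$ for $j=r$ and $O(\delta^2)$ for $j<r$. Hence $W$ is of class $\C^r$ on the whole ball, and $|W|\le C'\delta\le C'|x|$.

By Gronwall's inequality, a solution of $x'=W(t,x)$ can neither enter nor leave $Z$, and solutions starting near $0$ exist for $t\in[0,1]$. Solutions are constant on $Z$, and $W$ is $\C^1$ off $Z$, so they are unique. Thus the flow $H_t$ is an isotopy near $Z$, and it consists of $\C^r$ diffeomorphisms. Finally,
$$
\frac d{dt}F_t(H_t(x))=(h+\nabla F_t\cdot W)(H_t(x))=0,
$$
so $F_t\circ H_t=f_1$. The case $r=0$ gives (b) and hence (a). The case $r\ge1$ gives (c).\qed

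\section{Lower bound for the degree of sufficiency}

In this section we prove Theorem \ref{lower}. Put $D=d-m\ge2$ and $L=\ell m$. As in the classical example, the gradient will be small along the curve $x_j=x_{j-1}^D$. Squaring these equations would double the degree, and a Lagrange multiplier for each of them would double the number of variables. Instead we treat $m$ equations at a time, using the polynomial
$$
Q(u_0,\dots,u_m)=\sum_{i=1}^mu_{i-1}^D\prod_{\substack{1\le j\le m\\ j\ne i}}u_j-(m-1)u_1\cdots u_m-(u_0\cdots u_{m-1})^D.
$$

\begin{lem}\label{block}
{\rm(a)} If $u_i=u_{i-1}^D$ for $1\le i\le m$, then $Q(u)=0$ and $\nabla Q(u)=0$.

{\rm(b)} If $u_0\cdots u_m\ne0$, $Q(u)=0$ and $\frac{\partial Q}{\partial u_j}(u)=0$ for $0\le j<m$, then $u_i=u_{i-1}^D$ for $1\le i\le m$.
\end{lem}

\begin{proof}
(a) Put $e_i=u_{i-1}^D-u_i$. With all indices in $\{1,\dots,m\}$,
$$
-Q=\prod_i(u_i+e_i)-\prod_iu_i-\sum_ie_i\prod_{j\ne i}u_j\in(e_1,\dots,e_m)^2.
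$$

(b) Put $U_i=u_{i-1}^D/u_i$ and $\Pi=U_1\cdots U_m$. Then $Q=u_1\cdots u_mR$, where $R=\sum_iU_i-(m-1)-\Pi$. At $u$ the function $R$ vanishes, and so do
$$
u_0\frac{\partial R}{\partial u_0}=D(U_1-\Pi),\qquad u_j\frac{\partial R}{\partial u_j}=D(U_{j+1}-\Pi)-(U_j-\Pi),\quad1\le j<m.
$$
Hence all $U_i$ equal $\Pi$, and $0=R=(m-1)(\Pi-1)$ gives $\Pi=1$.
\end{proof}

The polynomial $Q$ has further critical points on the coordinate hyperplanes. We remove them by $m$ equations which are shared by all blocks. Take variables $x_0,\dots,x_L$, $s_0,\dots,s_\ell$ and $v$. For $1\le b\le\ell$ put
$$
Q_b=Q(x_{(b-1)m},\dots,x_{bm}),\qquad T_b=x_1x_2\cdots x_{(b-1)m}\quad(T_1=1),
$$
and define
\begin{align*}
G_i&=\sum_{b=1}^\ell T_b\,\big(x_{(b-1)m+i}-x_{(b-1)m+i-1}^D\big),\qquad1\le i\le m,\\
G_0&=x_1^2+\dots+x_L^2+s_1^2+\dots+s_\ell^2+v^2-x_0^2,\\
H&=\sum_{b=1}^\ell(1+s_b)Q_b+x_L^2+s_0\sum_{i=0}^mG_i^2+s_0^3.
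\end{align*}

\begin{lem}\label{example}
The origin is an isolated real critical point of $H$. Moreover, there is a real curve $\gamma(t)$, defined for small $t>0$, with $|\gamma(t)|=\sqrt2\,t$ and $|\nabla H(\gamma(t))|=2t^{D^L}$.
\end{lem}

\begin{proof}
Clearly $\nabla H(0)=0$. Consider a real critical point with all $|s_b|<1$. The equation $\partial H/\partial s_0=\sum G_i^2+3s_0^2=0$ gives $s_0=0$ and $G_0=\dots=G_m=0$. So the point is critical for $\sum(1+s_b)Q_b+x_L^2$, and in particular all $Q_b$ vanish there. If $x_0=0$, then $G_0=0$ shows that the point is the origin.

Suppose $x_0\ne0$. We show by induction on $b$ that $x_j=x_{j-1}^D$ for $1\le j\le bm$. Assume this for $j\le(b-1)m$. Then $x_{(b-1)m}\ne0$, $T_b\ne0$, and $\nabla Q_{b'}=0$ for $b'<b$ by Lemma \ref{block}(a). If one of $x_{(b-1)m+1},\dots,x_{bm}$ were zero, we would have $T_{b'}=0$ for all $b'>b$, and so
$$
0=G_i=T_b\,\big(x_{(b-1)m+i}-x_{(b-1)m+i-1}^D\big),\qquad1\le i\le m.
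$$
These equations make all of $x_{(b-1)m+1},\dots,x_{bm}$ nonzero, a contradiction. Thus no argument of $Q_b$ is zero. The variables $x_{(b-1)m},\dots,x_{bm-1}$ occur neither in $x_L^2$ nor in $Q_{b'}$ for $b'>b$, so the derivatives of $Q_b$ with respect to them vanish. Lemma \ref{block}(b) completes the induction.

Now all $\nabla Q_b$ vanish, so $\partial H/\partial x_L=2x_L=2x_0^{D^L}\ne0$. This is impossible, and the first assertion follows.

For the second, take $x_j=t^{D^j}$, $s_0=\dots=s_\ell=0$ and $v=(t^2-\sum_{j=1}^Lt^{2D^j})^{1/2}$. On this curve all $G_i$, $Q_b$ and $\nabla Q_b$ vanish, so only $x_L^2$ contributes to $\nabla H$.
\end{proof}

The degree of $H$ is large, but it can be lowered with few additional variables.

\begin{fact}\label{reduction}
Let $\phi_j(z,y_1,\dots,y_{j-1})$, $1\le j\le p$, be real polynomials of degree at most $d-1$ vanishing at $0$. Let $h(z,y)$ be a real polynomial of degree at most $d$ and of order at least $2$ at $0$. Let $H(z)$ result from $h$ by the successive substitutions $y_j=\phi_j$. Then the polynomial
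$$
f(z,y,\lambda)=h(z,y)+\sum_{j=1}^p\lambda_j(y_j-\phi_j)
$$
has degree at most $d$, and a polynomial automorphism fixing $0$ transforms it into $H(z)+\sum_j\lambda_j'y_j'$.
\end{fact}

\begin{proof}
Make the triangular change $y_j'=y_j-\phi_j$. Then $h=H(z)+\sum y_j'c_j(z,y')$ for some polynomials $c_j$, and $c_j(0)=0$ because $h$ has no linear terms. Put $\lambda_j'=\lambda_j+c_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Apply Fact \ref{reduction} with $z=(x,s,v)$ and with one variable $y_j$ for each of the following $p=2\ell+m$ expressions, in this order:
\begin{itemize}
\item $x_{(b-1)m}\cdots x_{bm-1}$ for $1\le b\le\ell$, of degree $m$;
\item $T_b=T_{b-1}x_{(b-2)m+1}\cdots x_{(b-1)m}$ for $2\le b\le\ell$, of degree at most $m+1$;
\item $G_0,\dots,G_m$, of degree at most $D+1$.
\end{itemize}
The degrees are counted in $z$ and the earlier $y_j$, and they are at most $d-1$. In the new variables the last term of $Q_b$ has degree $D$. So the formula for $H$ becomes a polynomial $h$ of degree $D+m=d$ and of order at least $2$. The number of variables of the resulting $f$ is
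$$
(L+\ell+3)+2p=\ell(m+5)+2m+3\le n.
$$
Add to $f$ the squares of the remaining variables. By Lemma \ref{example}, $f$ has an isolated critical point at $0$, and $|\nabla f(x)|\le C|x|^{D^L}$ along a curve tending to $0$. By Theorem \ref{KKBL}, its $k$-jet is not $v$-sufficient in $\C^k$ for $k\le D^L$.

It follows that
$$
\liminf_{n\to\infty}\kappa(n,d)^{1/n}\ge(d-m)^{m/(m+5)}\ge(d-m)e^{-5(\log d)/m}\ge d-m-\frac{5d\log d}m.
$$
For the first inequality in \eqref{base} we may assume $d>5\sqrt{d\log d}$. Then $m=\lceil\sqrt{5d\log d}\,\rceil$ lies between $2$ and $d-2$, and the right-hand side above is at least
$d-2\sqrt{5d\log d}-1\ge d-5\sqrt{d\log d}$. The last inequality in \eqref{base} follows from Theorem \ref{main}.
\end{proof}

\section{Proofs of Theorems \ref{monotone} and \ref{factor}}\label{proofs}

The use of polar curves to compute {\L}ojasiewicz exponents goes back to \cite{Te}, and it is combined with B\'ezout's theorem in \cite{Gw} and \cite{NPH}. In our situation it is $F=fg$, and not $f$, whose polar curves have equations of small degree. So we first find a polar arc of $f$ which detects $\theta(f)$. We then carry it to a polar arc of $F$ through the family $fg^\beta$, $0\le\beta\le1$.

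If $\nabla f(0)\ne0$, then $\theta(f)=0$ and both theorems hold. Assume $\nabla f(0)=0$. After multiplying $g$ by a nonzero constant, we can fix a small open ball $U\subset\cc^n$ about $0$ such that, in a neighbourhood of $\overline U$, the functions $f$ and $g$ are holomorphic, $|g|\le1$, $f$ vanishes at its critical points, and
\begin{equation}\label{LF}
|\nabla F|\ge C|F|^{\theta(F)}.
\end{equation}

\subsection{A polar arc of $f$}

\begin{lem}\label{arc}
There are a number $N>1$ with $\theta(f)\le1-1/N$, a symmetric matrix $A$ and a nonempty open set $O\subset\cc^n$ with the following property. For every $\xi\in O$ there is a holomorphic arc $(\gamma(t),\sigma(t))$ in $U\times\cc$, defined near $t=0$, such that $f(\gamma(0))=\sigma(0)=0$, $F\circ\gamma\not\equiv0$, $\sigma\not\equiv0$, and
\begin{equation}\label{arceq}
\sigma\,\frac{\nabla f(\gamma)}{f(\gamma)}=\xi+A\gamma,\qquad\ord(f\circ\gamma)=N\ord\sigma.
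\end{equation}
\end{lem}

\begin{proof}
Following \cite{LT}, we use the normalized blow-up $\pi:X\to U$ of the Jacobian ideal of $f$. Thus $X$ is the normalization of the closure of the graph of $z\mapsto[\nabla f(z)]\in\mathbb P^{n-1}$. The map $\pi$ is proper. Locally on $X$ we have $(\nabla f)\circ\pi=e\,\eta$, where $e$ is a holomorphic function and $\eta$ is a holomorphic map to $\cc^n\setminus\{0\}$. The map $(\pi,[\eta]):X\to U\times\mathbb P^{n-1}$ is finite.

Finitely many components of the divisor $\{e=0\}$, and at least one, meet $\pi^{-1}(0)$. Along each of them $e$ and $f\circ\pi$ vanish to some positive orders $c$ and $a$, respectively. Choose such a component $E$ with $c/a$ maximal, and let $c,a$ now refer to $E$. Near $\pi^{-1}(0)$ the meromorphic functions $(f\circ\pi)^c/e^a$ have no polar divisors, so they are holomorphic by normality. Since $\pi$ is proper, $|f|^c\le C|\nabla f|^a$ near $0$. Hence $\theta(f)\le c/a$.

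At a generic point of $E$, both $X$ and $E$ are smooth, the zero set of $F\circ\pi$ coincides locally with $E$, and $(\pi,[\eta])|_E$ is an immersion. Take coordinates $(t,w)\in\cc\times\cc^{n-1}$ centred at such a point, with $E=\{t=0\}$. Multiplying $\eta$ by a unit, we have
$$
f\circ\pi=t^au,\qquad(\nabla f)\circ\pi=t^c\eta,
$$
where $u$ is a unit. The chain rule gives
\begin{equation}\label{chain}
\eta\cdot d\pi=t^{-c}\,d(t^au).
\end{equation}
The left-hand side is holomorphic, so $a>c$. Put $N=a/(a-c)$, so that $c/a=1-1/N$.

The map $(w,\lambda)\mapsto(z,\zeta)=(\pi(0,w),\lambda\eta(0,w))\in\cc^n\times\cc^n$ is an immersion at $(0,1)\in\cc^{n-1}\times\cc$. By \eqref{chain}, it pulls the form $\zeta\cdot dz$ back to zero. So the image of its differential at $(0,1)$ is a Lagrangian subspace. A generic Lagrangian subspace is transversal both to this one and to $\{z=0\}$, and therefore has the form $\{\zeta=Az\}$ with $A$ symmetric. For this $A$ the map
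$$
(w,\lambda)\mapsto\lambda\eta(0,w)-A\pi(0,w)
$$
sends a small neighbourhood of $(0,1)$ biholomorphically onto an open set $O$.

Let $\xi\in O$. The implicit function theorem gives holomorphic $w(t)$ and $\lambda(t)$, with $\lambda(0)\ne0$, such that $\lambda\eta(t,w)-A\pi(t,w)=\xi$. Put $\gamma(t)=\pi(t,w(t))$ and $\sigma(t)=\lambda(t)t^{-c}f(\gamma(t))$. Then $\ord(f\circ\gamma)=a$, $\ord\sigma=a-c$, $F(\gamma(t))\ne0$ for small $t\ne0$, and \eqref{arceq} holds.
\end{proof}

\subsection{Deformation of critical points}

Fix $N$, $A$ and $O$ as in Lemma \ref{arc}. For $\xi\in O$ let $q$ be a polynomial of degree at most $2$ with $\nabla q(z)=\xi+Az$. It exists because $A$ is symmetric. Put $U_0=U\setminus f^{-1}(0)$, and $U_\beta=U\setminus F^{-1}(0)$ for $0<\beta\le1$. For $s\in\cc\setminus\{0\}$ and $\beta\in[0,1]$ define
$$
S(s,\beta)=\Big\{z\in U_\beta:\ s\Big(\frac{\nabla f(z)}{f(z)}+\beta\frac{\nabla g(z)}{g(z)}\Big)=\nabla q(z)\Big\},
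$$
where the term with $g$ is omitted if $\beta=0$. Part (b) of the next lemma is an elementary form of the Lagrangian property of limits of logarithmic differentials (cf. \cite{KK}).

\begin{lem}\label{limits}
One can choose $\xi\in O$ and an at most countable set $\Lambda\subset U$ so that the following holds whenever $z_j\in S(s_j,\beta_j)$, $z_j\to z\in U$ and $\beta_j\to\beta$.

{\rm(a)} If all $s_j$ equal $s$, and either $\beta>0$ or all $\beta_j$ are $0$, then $z\in S(s,\beta)$.

{\rm(b)} If $s_j\to0$, then $z\in\Lambda$.
\end{lem}

\begin{proof}
By resolution of singularities (\cite{Hi}, \cite{BM}), there is a proper surjective holomorphic map $\nu:M\to U$ from an $n$-dimensional manifold such that $F\circ\nu$ is locally a monomial times a unit. So $M$ is covered by countably many charts in which
$$
f\circ\nu=\text{unit}\cdot w_1^{a_1}\cdots w_n^{a_n},\qquad g\circ\nu=\text{unit}\cdot w_1^{b_1}\cdots w_n^{b_n},\qquad a_i,b_i\ge0.
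$$

In each chart consider the submanifolds $\Delta_I=\{w_i=0\text{ for }i\in I\}$, where $I\subset\{1,\dots,n\}$. Each $\Delta_I$ is a countable union of locally closed complex submanifolds which $\nu$ maps submersively onto locally closed complex submanifolds $Y\subset U$. Indeed, use the rank theorem where the rank is maximal, decompose the remaining analytic set into manifolds, and proceed by induction on the dimension. We obtain a countable family of manifolds $Y$, independent of $\xi$.

The critical points of $q|_Y$ correspond to the fibre over $\xi$ of the map $(z,\zeta)\mapsto\zeta-Az$, defined on the $n$-dimensional conormal bundle of $Y$. By Sard's theorem, some $\xi\in O$ is a regular value of all these maps. Fix it. Then the set $\Lambda$ of all critical points of all the functions $q|_Y$ is at most countable.

Now lift the $z_j$ to points $p_j\in M$. Passing to a subsequence, we may assume that $p_j\to p$ within one chart, with $\nu(p)=z$. Pulling back the equation of $S(s_j,\beta_j)$, we get
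\begin{equation}\label{pull}
s_j\Big(\frac{a_i+\beta_jb_i}{w_i(p_j)}+O(1)\Big)=\frac{\partial(q\circ\nu)}{\partial w_i}(p_j),\qquad1\le i\le n.
\end{equation}
The fraction is omitted when its numerator is zero. Otherwise $w_i(p_j)\ne0$, because $z_j\in U_{\beta_j}$.

(a) If $z\notin U_\beta$, there is an $i$ with $w_i(p)=0$ and $a_i+\beta b_i>0$. Then the left-hand side of \eqref{pull} is unbounded and the right-hand side is bounded. So $z\in U_\beta$, and $z\in S(s,\beta)$ by continuity.

(b) Let $I=\{i:w_i(p)=0\}$. For $i\notin I$ the left-hand side of \eqref{pull} tends to $0$. So $p$ is a critical point of $q\circ\nu|_{\Delta_I}$. Hence $z$ is a critical point of some $q|_Y$.
\end{proof}

For this $\xi$ take the arc $(\gamma,\sigma)$ of Lemma \ref{arc}. Put $z_*=\gamma(0)$, and choose the constant term of $q$ so that $q(z_*)=0$. Since $\Lambda$ is at most countable, there are arbitrarily small open balls $B$ centred at $z_*$ with $\overline B\subset U$ and $\partial B\cap\Lambda=\emptyset$. For $z\in U_1$ put
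$$
\psi_{s,\beta}(z)=\log|f(z)|+\beta\log|g(z)|-\re\frac{q(z)}s.
$$

\begin{lem}\label{transport}
For each such ball $B$ there is $s_B>0$ such that, for $0<|s|<s_B$:

{\rm(a)} the set $S(s,\beta)\cap B$ is finite for every $\beta\in[0,1]$;

{\rm(b)} if $z_0\in S(s,0)\cap B$ and $F(z_0)\ne0$, then there is $z_1\in S(s,1)\cap B$ with $\psi_{s,1}(z_1)\le\psi_{s,0}(z_0)$.
\end{lem}

\begin{proof}
By Lemma \ref{limits}(b) and compactness, there is $s_B>0$ such that $S(s,\beta)\cap\partial B=\emptyset$ for $0<|s|<s_B$ and $\beta\in[0,1]$. Fix such an $s$. By Lemma \ref{limits}(a), $S(s,\beta)\cap B$ is a compact analytic subset of the open set $B\cap U_\beta\subset\cc^n$. So it is finite, which proves (a).

To prove (b), we first continue solutions locally. Let $\beta'\in[0,1)$, $z'\in S(s,\beta')\cap B$ and $F(z')\ne0$. Regard the definition of $S(s,\beta)$ as a system of $n$ holomorphic equations in $(z,\beta)\in\cc^{n+1}$ near $(z',\beta')$. Its zero set has dimension at least $1$ at this point. By (a), the point is isolated in the intersection of the zero set with $\{\beta=\beta'\}$. So the zero set has a branch with a parametrization in which $\beta=\beta'+\tau^p$ for some $p\ge1$. Taking $\tau\ge0$, we get a continuous path $z(\beta)\in S(s,\beta)\cap B\cap U_1$ for $\beta'\le\beta<\beta'+\ve$. It starts at $z'$ and is differentiable for $\beta>\beta'$. By the definition of $S(s,\beta)$, the differential of $\psi_{s,\beta}$ vanishes at $z(\beta)$. Hence
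\begin{equation}\label{envelope}
\frac d{d\beta}\,\psi_{s,\beta}(z(\beta))=\log|g(z(\beta))|\le0.
\end{equation}

Let $J$ be the set of $\beta\in(0,1]$ for which some $z\in S(s,\beta)\cap B$ satisfies $\psi_{s,\beta}(z)\le\psi_{s,0}(z_0)$. Continuation from $(z_0,0)$ and \eqref{envelope} show that $J\ne\emptyset$. By Lemma \ref{limits}(a), and because there are no solutions on $\partial B$, the set $J$ is closed in $(0,1]$. So it has a largest element. By continuation and \eqref{envelope} again, this element is $1$.
\end{proof}

\subsection{A polar arc of $F$}

We start with an observation. Let $h$ be $f$ or $F$. Let $(z(t),s(t))$ be a holomorphic arc starting at $(z_*,0)$, with $s\not\equiv0$, $h\circ z\not\equiv0$ and $s\nabla h(z)/h(z)=\nabla q(z)$. Then $(q\circ z)'=s\,(h\circ z)'/(h\circ z)$, and the logarithmic derivative has a simple pole at $0$. Since $q(z_*)=0$, it follows that
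\begin{equation}\label{bounded}
q(z(t))/s(t)\quad\text{is bounded as }t\to0.
\end{equation}

By \eqref{arceq} and \eqref{bounded}, for small $t\ne0$ we have $\gamma(t)\in S(\sigma(t),0)$, $F(\gamma(t))\ne0$ and
$$
\psi_{\sigma(t),0}(\gamma(t))\le N\log|\sigma(t)|+C_0,
$$
where $C_0$ is a constant. Apply Lemma \ref{transport}(b) to these points, for a sequence of balls shrinking to $z_*$. We obtain a sequence $(z_j,s_j)\to(z_*,0)$ in the set
$$
\Gamma=\{(z,s)\in U\times\cc:\ sF(z)\ne0,\ s\nabla F(z)=F(z)\nabla q(z)\}
$$
such that
\begin{equation}\label{sequence}
\log|F(z_j)|-\re\frac{q(z_j)}{s_j}\le N\log|s_j|+C_0.
\end{equation}

The set $\Gamma$ is a difference of analytic sets, so its closure $\overline\Gamma$ is analytic. By Lemma \ref{transport}(a), near $(z_*,0)$ the projection of $\Gamma$ to the $s$-axis has finite fibres. Therefore the germ of $\overline\Gamma$ at $(z_*,0)$ is a curve. One of its branches contains infinitely many of the points $(z_j,s_j)$. Let $(\gamma_1(\tau),\sigma_1(\tau))$ be an injective parametrization of this branch, starting at $(z_*,0)$. By \eqref{bounded} and \eqref{sequence},
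$$
\ord(F\circ\gamma_1)\ge N\ord\sigma_1.
$$
Put $\ve(\tau)=F(\gamma_1(\tau))/\sigma_1(\tau)$ and $\mu=\ord\ve$. Since $\ord\sigma_1\ge1$, we get
\begin{equation}\label{final}
\nabla F(\gamma_1)=\ve\,\nabla q(\gamma_1),\qquad\mu\ge\Big(1-\frac1N\Big)\ord(F\circ\gamma_1)\ge N-1>0.
\end{equation}

\subsection{Proof of Theorem \ref{monotone}}

Along $\gamma_1$ we have $|\nabla F|=O(|\tau|^\mu)$, so \eqref{LF} gives $\mu\le\theta(F)\ord(F\circ\gamma_1)$. By \eqref{final} and Lemma \ref{arc}, $\theta(F)\ge1-1/N\ge\theta(f)$.\qed

\subsection{Proof of Theorem \ref{factor}}

Let $F$ be a polynomial of degree at most $d$. For small $\ve_0\ne0$, the equation $\ve(\tau)=\ve_0$ has $\mu$ distinct roots $\tau_1,\dots,\tau_\mu$ near $0$. The points $\gamma_1(\tau_i)$ are distinct, because $\sigma_1(\tau_i)=F(\gamma_1(\tau_i))/\ve_0$ and the parametrization is injective. By \eqref{final}, they solve the system
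\begin{equation}\label{system}
\nabla F(z)-\ve_0\nabla q(z)=0.
\end{equation}

Each of them is an isolated solution. Indeed, a solution $z$ close to $\gamma_1(\tau_i)$ gives a point $(z,F(z)/\ve_0)\in\Gamma$ close to $(\gamma_1(\tau_i),\sigma_1(\tau_i))$. Near the latter point, $\Gamma$ coincides with the chosen branch. So $z=\gamma_1(\tau)$ with $\tau$ close to $\tau_i$ and $\ve(\tau)=\ve_0$, whence $\tau=\tau_i$.

Since $d\ge2$, the system \eqref{system} consists of $n$ equations of degree at most $d-1$. By B\'ezout's inequality, such a system has at most $(d-1)^n$ isolated solutions in $\cc^n$, whatever other components its solution set has (see \cite[Section 12.3]{Fu}). Thus $N-1\le\mu\le(d-1)^n$, and
$$
\theta(f)\le1-\frac1N\le1-\frac1{(d-1)^n+1}.
$$
This completes the proof.\qed

\end{document}
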